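# The capacity region of the Gaussian interference channel with noisy feedback to within one bit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit polygon that contains the capacity region of the two-user Gaussian interference channel with noisy output feedback and is within 1 bit of it, for all channel and feedback gains. The best previous constant was 4.4 bits. For noiseless feedback we lower the constant further to $\frac12\log_2 3<0.793$ bit, which improves the constant of Suh and Tse.

## 1. Model and results

Throughout, $\{i,j\}=\{1,2\}$, a statement involving $i,j$ applies to both orderings, and logarithms are to base 2. At time $t$, receiver $i$ observes $Y_{it}$ and the feedback signal to transmitter $i$ is $F_{it}$:
$$Y_{it}=h_{ii}X_{it}+h_{ij}X_{jt}+Z_{it},\qquad F_{it}=g_iY_{it}+N_{it}.$$
The gains are real, $g_i\ge0$, and all noises are independent $\mathcal N(0,1)$. The messages $W_1,W_2$ are independent and uniform. The input $X_{it}$ is a function of $(W_i,F_i^{t-d})$ for a fixed delay $d\ge1$, and $\frac1n\sum_t\mathbb E X_{it}^2\le1$. The capacity region $\mathcal C$ is the closure of the set of rate pairs achievable with vanishing error probability.

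As in [1], a set $\mathcal O\supseteq\mathcal C$ is *within $\delta$ bits of $\mathcal C$* if $((R_1-\delta)^+,(R_2-\delta)^+)\in\mathcal C$ for every $(R_1,R_2)\in\mathcal O$.

### Previous results

- Quintero, Perlaza, Esnaola and Gorce [1, 2] proved $\delta=4.4$. To my knowledge this is the best known constant for general noisy feedback.
- Le, Tandon, Motani and Poor [3] had earlier obtained 4.7 bits/s/Hz for symmetric channels.
- For noiseless feedback, Suh and Tse [4] obtained 2 bits per complex channel use, which corresponds to $\delta=1$ here.
- Without feedback, Etkin, Tse and Wang [5] obtained 1 bit per complex channel use, which corresponds to $\delta=\frac12$.

### New results

Put
$$s_i=h_{ii}^2,\quad a_i=h_{ji}^2,\quad \theta_i=\frac{g_j^2}{1+g_j^2},\quad f_i=\theta_ia_i,\quad q_i=\frac{s_i}{1+a_i}.$$
Thus transmitter $i$ is heard with signal-to-noise ratio $s_i$ at its own receiver, $a_i$ at the other receiver, and $f_i$ at the other transmitter. We allow $\theta_i=1$, meaning that transmitter $j$ has noiseless feedback. Define
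$$A_i=1+(\sqrt{s_i}+\sqrt{a_j})^2,\qquad D_i=1+s_i+f_i,\qquad P_i=1+q_i,$$
$$M_i=(2+f_j)P_i+a_j,\qquad K_i=\tfrac32(1+f_j)P_i+2a_j.$$
In the notation of [1], $s_i=\overrightarrow{\mathrm{SNR}}_i$, $a_i=\mathrm{INR}_{ji}$ and $g_i^2=\overleftarrow{\mathrm{SNR}}_i/A_i$.

We write rates multiplicatively, as $r_i=2^{2R_i}$. One bit is then a factor of 4.

**Theorem 1.** Let $\mathcal O$ be the polygon of nonnegative rate pairs satisfying
$$r_i\le\min(A_i,D_i),\qquad r_1r_2\le\min(A_1P_2,\ A_2P_1,\ M_1M_2),\qquad r_i^2r_j\le A_iP_iK_j .$$
For all channel and feedback gains, $\mathcal C\subseteq\mathcal O$ and $\mathcal O$ is within 1 bit of $\mathcal C$.

For $\rho\in[0,1]$ put
$$A_i(\rho)=1+s_i+a_j+2\rho\sqrt{s_ia_j},\qquad D_i^*(\rho)=1+(1-\rho^2)(s_i+a_i).$$
Let $\mathcal O_\rho$ be the set of nonnegative rate pairs with $r_i\le\min(A_i(\rho),D_i^*(\rho))$ and $r_1r_2\le A_i(\rho)P_j$.

**Theorem 2.** Suppose $\theta=\min(\theta_1,\theta_2)>0$. Then $\bigcup_\rho\mathcal O_\rho$ contains $\mathcal C$ and is within $\frac12\log(3/\theta)$ bits of $\mathcal C$.

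This gap is less than 1 bit whenever $g_1^2,g_2^2>3$. For noiseless feedback it is $\frac12\log3<0.793$ bit.

The main difficulty is in the converse. Feedback carries the receiver's own noise, so a genie that reveals the feedback signals gives away too much when the feedback is good. Lemma 2 avoids this by revealing a conditionally independent *copy* of one transmitter's entire history. Lemma 4 shows that, for the sum rate, another bound takes over whenever the direct genie is too generous. The coding scheme is a known one, used with new power splits.

## 2. The converse

It suffices to treat $d=1$. Define
$$S_{it}=h_{ji}X_{it}+Z_{jt},\qquad T_{it}=\sqrt{\theta_i}\,S_{it}+\sqrt{1-\theta_i}\,N_{jt}=\sqrt{\theta_i}\,h_{ji}X_{it}+\zeta_{it},$$
where $\zeta_{it}=\sqrt{\theta_i}Z_{jt}+\sqrt{1-\theta_i}N_{jt}$ is standard normal. Then $Y_{it}=h_{ii}X_{it}+S_{jt}$. Transmitter $j$ obtains $T_{it}$ from its feedback by subtracting its own signal and rescaling. Hence $X_{jt}$ is a function of $(W_j,T_i^{t-1})$.

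Fix a sequence of reliable codes. For random sequences of length $n$, write $\langle\xi,\eta\rangle=\frac1n\sum_t\mathbb E\,\xi_t\eta_t$ and $\|\xi\|^2=\langle\xi,\xi\rangle$. Let $\varrho=\langle X_1,X_2\rangle$ and $\rho=|\varrho|$. The power constraints give
$$\|X_i-\varrho X_j\|^2\le1-\rho^2,\qquad \Big\|h_{ii}\Big(X_i-\frac{h_{ji}S_i}{1+a_i}\Big)\Big\|^2=\frac{s_i\|X_i-h_{ji}Z_j\|^2}{(1+a_i)^2}\le q_i. \tag{1}$$

Let $\mathsf h$ denote differential entropy minus $\frac12\log 2\pi e$ per coordinate, so that standard normal vectors have $\mathsf h=0$. We use the maximum-entropy bound in the following form: if the vector $\eta_t$ differs from $\xi_t$ by a function of $B_t$, then
$$\sum_t\mathsf h(\xi_t\mid B_t)\le\frac n2\log\det\Big(\frac1n\sum_t\mathbb E\,\eta_t\eta_t^{\mathsf T}\Big). \tag{2}$$
Finally, set
$$\Psi_i=\sum_t\mathsf h(S_{it}\mid W_j,S_i^{t-1},T_i^{t-1}).$$
Conditioning further on $X_{it}$ shows that $\Psi_i\ge0$.

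The first lemma consists of standard steps; compare [4].

**Lemma 1.**

(a) $nR_i\le\mathsf h(Y_i^n)-\Psi_j+o(n)$, and $\mathsf h(Y_i^n)\le\frac n2\log A_i(\rho)$.

(b) $nR_i\le\Psi_i+\frac n2\log P_i+o(n)$.

(c) $nR_i\le\frac n2\log\big(1+(1-\rho^2)(s_i+f_i)\big)+o(n)$.

*Proof.* (a) Fano's inequality gives $nR_i\le\mathsf h(Y_i^n)-\mathsf h(Y_i^n\mid W_i)+o(n)$. Since $(W_i,T_j^{t-1})$ determines $X_i^t$,
$$\mathsf h(Y_i^n\mid W_i)\ge\sum_t\mathsf h(Y_{it}\mid W_i,Y_i^{t-1},T_j^{t-1})=\Psi_j.$$
The second claim follows from $\|Y_i\|^2\le A_i(\rho)$.

(b) Expand $nR_i\le I(W_i;S_i^n,Y_i^n,T_i^n\mid W_j)+o(n)$ over time. Given $S_{it}$, the variable $T_{it}$ adds only fresh noise and contributes nothing. The conditioning at time $t$ determines $X_{jt}$, and the noises in $S_{it}$ and $Y_{it}$ are independent. So the $t$-th term is at most
$$\mathsf h(S_{it}\mid W_j,S_i^{t-1},T_i^{t-1})+\mathsf h(Y_{it}\mid S_{it},X_{jt}).$$
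By (1) and (2), the second terms sum to at most $\frac n2\log(1+q_i)$.

(c) Similarly, $I(W_i;Y_i^n,T_i^n\mid W_j)\le\sum_t\mathsf h(Y_{it},T_{it}\mid X_{jt})$, because $Z_{it}$ and $\zeta_{it}$ are independent standard normals. Estimate $X_i$ by $\varrho X_j$ and apply (2). The determinant is $1+(s_i+f_i)\|X_i-\varrho X_j\|^2$. ∎

### A bound from a conditional copy

Conditional copies were used by Zhang and Yeung [6] to prove entropy inequalities, and by Telatar and Tse [7] as symbolwise genies in channels without feedback. Here we copy everything on one transmitter's side, given everything the other transmitter knows.

**Lemma 2.** $\mathsf h(Y_j^n)\le\Psi_j+\frac n2\log K_j$.

*Proof.* Take $j=2$. Let
$$V_t=(W_1,S_2^t,T_2^t),\qquad V'_t=(W_2,T_1^t),\qquad V=V_n,\qquad V'=V_n'.$$
Then $V_{t-1}$ determines $X_1^t$, and $V'_{t-1}$ determines $X_2^t$.

*Step 1: the information shared by the two sides.* We have $I(V_0;V_0')=0$. As in the conservation law for directed information [8], the chain rule gives
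$$I(V_t;V'_t)-I(V_{t-1};V'_{t-1})=I(S_{2t},T_{2t};V'_{t-1}\mid V_{t-1})+I(V_t;T_{1t}\mid V'_{t-1}).$$
In the first term $T_{2t}$ contributes nothing beyond $S_{2t}$, so that term equals $\mathsf h(S_{2t}\mid V_{t-1})$. The second term is at most $\mathsf h(T_{1t})$, since $\zeta_{1t}$ is independent of $(V_t,V'_{t-1})$. Summing over $t$,
$$I(V;V')\le\Psi_2+\tfrac n2\log(1+f_1). \tag{3}$$

*Step 2: the copy.* Given $V'$, draw $\tilde V$ from the conditional law of $V$, conditionally independently of all the original variables. Then $(\tilde V,V')$ has the law of $(V,V')$, and $Y_2^n-V'-\tilde V$ is a Markov chain. Therefore
$$\mathsf h(Y_2^n)=I(Y_2^n;\tilde V)+\mathsf h(Y_2^n\mid\tilde V)\le I(V;V')+\mathsf h(Y_2^n\mid\tilde V). \tag{4}$$

*Step 3: estimating $Y_2$ from the copy.* Let $\bar X$ be the orthogonal projection of $X_2$ onto the span of the two sequences $X_1$ and $S_2$. Put $\xi=h_{22}(X_2-\bar X)$. By (1), $\|\xi\|^2\le q_2$. The sequences $\xi,X_1,Z_2,N_2$ are pairwise orthogonal. Put
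$$\beta=\frac{a_1\sqrt{\theta_1}}{1+f_1},\qquad c=\beta\sqrt{\theta_1}=\frac{f_1}{1+f_1},$$
$$L=h_{22}X_2+\beta T_1,\qquad \bar Y=h_{22}\bar X+ch_{21}X_1 .$$
Here $L$ is a function of $V'$, and $\bar Y=\bar Y(V)$ is a function of $V$. Define
$$e=Y_2-L=(1-c)h_{21}X_1+Z_2-\beta\zeta_1,\qquad w=L-\bar Y=\xi+\beta\zeta_1 .$$
Orthogonality gives
$$\|e\|^2\le(1-c)^2a_1+1-2c+\beta^2,\qquad \|w\|^2\le q_2+\beta^2,\qquad \|e+w\|^2\le q_2+(1-c)^2a_1+1 .$$

Let $\tilde w=L-\bar Y(\tilde V)$, so that $Y_2-\bar Y(\tilde V)=e+\tilde w$ and $\|\tilde w\|=\|w\|$. By conditional independence, the inequality $2xy\le\frac12(x+y)^2$, and Jensen's inequality,
$$2\,\mathbb E\,e_t\tilde w_t=2\,\mathbb E\big[\mathbb E[e_t\mid V']\,\mathbb E[w_t\mid V']\big]\le\tfrac12\mathbb E(e_t+w_t)^2 .$$
Since $(1-c)^2a_1+\beta^2=a_1/(1+f_1)$, it follows that
$$\|e+\tilde w\|^2\le\|e\|^2+\|w\|^2+\tfrac12\|e+w\|^2\le\tfrac32P_2+\frac{2a_1}{1+f_1}=\frac{K_2}{1+f_1}.$$
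By (2), $\mathsf h(Y_2^n\mid\tilde V)\le\frac n2\log\frac{K_2}{1+f_1}$. Combine this with (3) and (4). ∎

### The sum rate

For $\theta_j<1$ define
$$E_i(\rho)=1+(1-\rho^2)a_j+\frac{q_i(1+f_j)}{1-\theta_j}.$$
The next lemma adds both feedback signals to the genie of [5].

**Lemma 3.** If $\theta_1,\theta_2<1$, then $n(R_1+R_2)\le\frac n2\log\big(E_1(\rho)E_2(\rho)\big)+o(n)$.

*Proof.* Let $U_t=(T_1^{t-1},T_2^{t-1})$. The joint density of $(W_1,W_2,S_1^{t-1},S_2^{t-1},U_t)$ has the form
$$\prod_{i=1}^2\Big[p(W_i)\prod_{k<t}p\big(S_{ik}\mid X_{ik}(W_i,T_j^{k-1})\big)\,p(T_{ik}\mid S_{ik})\Big].$$
So $(W_1,S_1^{t-1})$ and $(W_2,S_2^{t-1})$ are independent given $U_t$. In particular, $X_{1t}$ and $X_{2t}$ are independent given $U_t$.

Write $\phi_{it}=\mathsf h(S_{it}\mid S_i^{t-1},U_t)$, $\ell_i=\frac12\log(1-\theta_i)$ and $Q_t=(S_{1t},T_{1t},Y_{1t},T_{2t})$. Then
$$\mathsf h(Q_t\mid Q^{t-1})\le\phi_{1t}+\ell_1+\mathsf h(Y_{1t},T_{2t}\mid S_{1t},U_t).$$
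The pair $(W_1,Q^{t-1})$ is equivalent to $(W_1,S_1^{t-1},S_2^{t-1},U_t)$ and determines $X_{1t}$. Given this pair, $Q_t$ is an invertible affine function of $S_{2t}$ and the fresh noises $Z_{2t},N_{1t},N_{2t}$. By the conditional independence above,
$$\mathsf h(Q_t\mid Q^{t-1},W_1)=\phi_{2t}+\ell_1+\ell_2.$$
Since $nR_1\le I(W_1;Q^n)+o(n)$, we get
$$nR_1\le\sum_t\big[\phi_{1t}-\phi_{2t}+\mathsf h(Y_{1t},T_{2t}\mid S_{1t},U_t)-\ell_2\big]+o(n). \tag{5}$$

Put $X^\circ_{it}=X_{it}-\mathbb E[X_{it}\mid U_t]$ and $S_i^\circ=h_{ji}X_i^\circ+Z_j$. The sequence $X_i^\circ$ is orthogonal to $X_j$, to $X_j^\circ$ and to $X_i-X_i^\circ$. Hence $\|X_i^\circ\|^2\le\|X_i-\varrho X_j\|^2\le1-\rho^2$.

Let $\xi=h_{11}\big(X_1^\circ-h_{21}S_1^\circ/(1+a_1)\big)$. As in (1), $\|\xi\|^2\le q_1$. Up to a function of $(S_{1t},U_t)$, the pair $(Y_{1t},T_{2t})$ equals
$$\big(\xi_t+S^\circ_{2t},\ \ \sqrt{\theta_2}\,S^\circ_{2t}+\sqrt{1-\theta_2}\,N_{1t}\big).$$
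The sequences $\xi,S_2^\circ,N_1$ are orthogonal, and $v:=\|S_2^\circ\|^2\le1+(1-\rho^2)a_2$. So the determinant in (2) is
$$(1-\theta_2)v+\|\xi\|^2(1-\theta_2+\theta_2v)\le(1-\theta_2)E_1(\rho).$$
Thus (5) gives $nR_1\le\sum_t(\phi_{1t}-\phi_{2t})+\frac n2\log E_1(\rho)+o(n)$. Add the symmetric bound on $R_2$. ∎

The bound of Lemma 3 blows up as $\theta_i\to1$. The next lemma removes this defect.

**Lemma 4.** For each $\rho\in[0,1]$, at least one of the following holds:

- $A_i(\rho)P_j\le M_1M_2$ for some $i$;
- $\theta_1,\theta_2<1$ and $E_1(\rho)E_2(\rho)\le M_1M_2$.

*Proof.* Suppose $\theta_iM_i\ge P_i+\rho^2a_j$ for some $i$. As $s_i=q_i(1+a_i)$, we have $2\rho\sqrt{s_ia_j}\le q_i+\rho^2(1+a_i)a_j$. Therefore
$$A_i(\rho)\le1+2q_i+2a_j+a_i(q_i+\rho^2a_j)\le2M_i+a_i\theta_iM_i=(2+f_i)M_i .$$
Multiplying by $P_j$ and using $(2+f_i)P_j\le M_j$ gives the first alternative.

Otherwise, for both $i$,
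$$(1-\theta_i)M_i>M_i-P_i-\rho^2a_j=(1+f_j)P_i+(1-\rho^2)a_j .$$
The right side is positive, so $\theta_1,\theta_2<1$. It is also at least $(1-\theta_j)E_i(\rho)$. Multiply the two inequalities and cancel $(1-\theta_1)(1-\theta_2)$. ∎

### Proof of the outer bounds in Theorems 1 and 2

Pass to a subsequence of codes along which $\rho$ converges.

- Lemma 1(a), with $\Psi_j\ge0$, and Lemma 1(c) give the single-user bounds of both theorems.
- Adding Lemma 1(a) for user $i$ and Lemma 1(b) for user $j$ gives $r_1r_2\le A_i(\rho)P_j\le A_iP_j$.
- This bound and Lemmas 3 and 4 give $r_1r_2\le M_1M_2$.

Finally, Lemmas 1 and 2 give, up to $o(n)$,
$$nR_i\le\tfrac n2\log A_i-\Psi_j,\qquad nR_i\le\tfrac n2\log P_i+\Psi_i,\qquad nR_j\le\tfrac n2\log K_j+\Psi_j-\Psi_i.$$
Adding these yields $r_i^2r_j\le A_iP_iK_j$. Both $\mathcal O$ and $\bigcup_\rho\mathcal O_\rho$ are closed, so both contain $\mathcal C$. ∎

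## 3. An achievable region

We use Han–Kobayashi rate splitting [9] with a cooperative layer and backward decoding, as in [2, 3, 10], and without beamforming. Below, "achievable" means "in $\mathcal C$".

Fix powers $0\le\pi_i\le\nu_i\le1$ and define
$$\sigma_i=1+a_j\pi_j,\qquad C_i=\frac{1+f_i}{1+f_i\nu_i},$$
$$\hat P_i=1+\frac{s_i\pi_i}{\sigma_i},\qquad \hat D_i=C_i\Big(1+\frac{s_i\nu_i}{\sigma_i}\Big),\qquad \hat E_i=C_j\,\frac{1+s_i\pi_i+a_j\nu_j}{\sigma_i},$$
$$\hat B_i=\frac{1+s_i+a_j}{\sigma_i},\qquad \hat G_i=C_1C_2\,\frac{1+s_i\nu_i+a_j\nu_j}{\sigma_i},\qquad \hat A_i=\min(\hat B_i,\hat G_i).$$
All of these are at least 1, and
$$\hat P_i\le\frac{\hat D_i}{C_i}\le\frac{\hat G_i}{C_1C_2},\qquad \hat P_i\le\frac{\hat E_i}{C_j}\le\frac{\hat G_i}{C_1C_2}. \tag{6}$$

**Lemma 5.** The pair $(r_1,r_2)$ is achievable if there are $\tau_i\in[1,r_i]$ with
$$r_i\le\hat D_i,\qquad r_i/\tau_i\le\hat P_i,\qquad r_i\tau_j\le\hat A_i,\qquad r_i\tau_j/\tau_i\le\hat E_i. \tag{7}$$

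*Proof.* Use many blocks of length $n$, separated by $d$ idle symbols. In each block, user $i$ sends a cooperative, a common and a private message, with multiplicative rates
$$k_i=\min(\tau_i,C_i),\qquad m_i=\max(1,\tau_i/C_i),\qquad p_i=r_i/\tau_i.$$
Note that $k_im_i=\tau_i$. The cooperative messages of the last block, and of a fictitious block 0, are fixed.

For each block, and each value of the previous block's *pair* of cooperative messages, draw a fresh three-layer Gaussian superposition codebook for each user. The cooperative, common and private layers have variances $1-\nu_i$, $\nu_i-\pi_i$ and $\pi_i$. Each layer is indexed by its own message and those of the earlier layers. The input is the sum of the three layers.

After each block, transmitter $j$ decodes the cooperative message of user $i$ from $T_i$, treating the other two layers as noise. This requires $k_i\le C_i$, which holds. Both transmitters then know which codebooks to use next.

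Receiver $i$ decodes backwards, so in each block it already knows the current cooperative pair. It looks for a unique triple consisting of the previous cooperative pair, its own common message and its own private message. The test is that, for some common message of user $j$, its own three layers and the first two layers of user $j$ are jointly typical with the output. The packing lemma [11] gives the following conditions.

| Wrong candidate | Condition |
|---|---|
| previous cooperative pair wrong | $k_1k_2m_1m_2p_i\le\hat B_i$ |
| pair right, both common messages wrong | $p_im_1m_2\le\hat G_i/(C_1C_2)$ |
| pair and other common message right, own common message wrong | $p_im_i\le\hat D_i/C_i$ |
| only the private and the other common message wrong | $p_im_j\le\hat E_i/C_j$ |
| only the private message wrong | $p_i\le\hat P_i$ |

The first row reads $r_i\tau_j\le\hat B_i$ and follows from (7). Any other row in which every factor $m$ exceeds 1 also follows directly from (7). If some of these factors equal 1, the row follows by (6) from the row with those factors deleted.

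Now shrink all rates and variances slightly, so that each condition with a nonempty error event is strict. Replace codewords of power above 1 by zero. A union bound over the first decoding error shows that the error probability vanishes as $n\to\infty$. Finally, let the number of blocks grow. ∎

**Lemma 6.** A pair with $r_1,r_2\ge1$ is achievable if
$$r_i\le\min(\hat B_i,\hat D_i),\qquad r_1r_2\le\hat A_i\hat P_j,\qquad r_1r_2\le\hat E_1\hat E_2,\qquad r_i^2r_j\le\hat A_i\hat P_i\hat E_j. \tag{8}$$

*Proof.* Since $\hat D_i\le\hat G_i$, we have $r_i\le\hat A_i$.

*Case 1: $r_i\le\hat P_i\hat E_j$ for both $i$.* Put $\tau_i^-=\max(1,r_i/\hat P_i)$ and $\tau_i^+=\min(r_i,\hat A_j/r_j)$. Lemma 5 asks for
$$\tau_i\in[\tau_i^-,\tau_i^+],\qquad \tau_2/\tau_1\in[\,r_2/\hat E_2,\ \hat E_1/r_1\,].$$
All three intervals are nonempty by (8). The ratio $\tau_2/\tau_1$ ranges over $[\tau_2^-/\tau_1^+,\ \tau_2^+/\tau_1^-]$. So a solution exists if $\tau_i^-r_j/\tau_j^+\le\hat E_j$ for both $i$, that is, if
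$$\max(1,r_i/\hat P_i)\cdot\max(1,r_1r_2/\hat A_i)\le\hat E_j .$$
This follows from (8), from $1\le\hat P_j\le\hat E_j$, and from the case assumption.

*Case 2: say $r_1>\hat P_1\hat E_2$.* We adapt an argument of Chong, Motani, Garg and El Gamal [12]. By (8),
$$r_1r_2\le\hat A_1,\qquad r_2\le\hat A_2/\hat E_2.$$
Replace $\pi_1$ by $\nu_1$ and mark the new quantities with primes. Take $\tau_2=r_2$ and $\tau_1=C_1$. The latter is allowed because $C_1\le\hat E_2<r_1$.

For $i=1$, the quantities $\hat A_1$ and $\hat D_1$ are unchanged, while $\hat P_1'=\hat D_1/C_1$ and $\hat E_1'=\hat G_1/C_1$. So (7) holds.

For $i=2$, the bound $\hat E_2\ge C_1\sigma_2'/\sigma_2$ gives
$$r_2C_1\le\hat A_2\sigma_2/\sigma_2'=\hat A_2'\le\hat G_2'=C_1\hat D_2'.$$
This proves the first and third conditions of (7). The other two read $1\le\hat P_2'$ and $C_1\le\hat E_2'$, which hold by (6). ∎

## 4. The one-bit gap

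### The power split

Take $\pi_i=1/(2+a_i)$. Then
$$1\le\sigma_i\le2,\qquad s_i\pi_i=q_i\sigma_j/2. \tag{9}$$
Call user $i$ *type I* if $\theta_i(1+s_j\pi_j)\ge1$, and *type II* otherwise. Choose
$$\nu_i=\frac1{2+f_i}\ \text{ for type I},\qquad \nu_i=\frac1{\max(1,f_i)}\ \text{ for type II}.$$
In both cases $\pi_i\le\nu_i\le1$. Put $u_i=C_i\nu_i$ and $\kappa_i=(1+1/\nu_i)/C_i$. The definition of $C_i$ gives $C_i=1+f_i(1-u_i)$. Explicitly:

- For type I, $C_i=1+f_i/2$, $\ u_i=\frac12$, and $\kappa_i=2+\frac2{2+f_i}$.
- For type II, $C_i=\max\big(1,\frac{1+f_i}2\big)$, $\ 1/\nu_i=2C_i-1$, $\ u_i\ge\frac12$, and $\kappa_i=2$.

In particular $2\le\kappa_i\le3$.

**Lemma 7.** With these powers,
$$\hat B_i\ge\frac{A_i}{2\sigma_i},\quad \hat D_i\ge\frac{D_i}4,\quad \hat P_i\ge\frac{\sigma_jP_i}{2\sigma_i},\quad \hat E_i\ge\frac{\sigma_jM_i}{4\sigma_i},\quad \hat A_i\ge\frac{A_i}{\kappa_i\sigma_i},\quad \kappa_iK_j\le4M_j .$$

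*Proof.* The first bound follows from $A_i\le2(1+s_i+a_j)$. For the second,
$$\hat D_i=C_i+s_iu_i/\sigma_i\ge(1+f_i)/2+s_i/4.$$
The third follows from (9).

For the fourth, write
$$\sigma_i\hat E_i=\big(1+f_j(1-u_j)\big)(1+s_i\pi_i)+a_ju_j .$$
This is affine in $u_j$, with slope $a_j[1-\theta_j(1+s_i\pi_i)]$. If user $j$ is type I, then $u_j=\frac12$. If it is type II, then $u_j\ge\frac12$ and the slope is nonnegative. In both cases, by (9),
$$\sigma_i\hat E_i\ge\tfrac12\big[(2+f_j)(1+s_i\pi_i)+a_j\big]\ge\sigma_jM_i/4.$$

For the fifth, since $\kappa_i\ge2$, it suffices to show $\sigma_i\hat G_i\ge A_i/\kappa_i$. This is the inequality
$$A_i\le(1+1/\nu_i)\,C_j\,(1+s_i\nu_i+a_j\nu_j). \tag{10}$$
For $y\in(0,1]$, the Cauchy–Schwarz inequality gives
$$A_i\le(1/\nu_i+1/y)(1+s_i\nu_i+a_jy). \tag{11}$$
If user $j$ is type I, then $f_j(1+s_i\nu_i)\ge a_j$, so
$$C_j(1+s_i\nu_i+a_j\nu_j)=(1+f_j/2)(1+s_i\nu_i)+a_j/2\ge1+s_i\nu_i+a_j.$$
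Now (11) with $y=1$ gives (10). If user $j$ is type II, use (11) with $y=\nu_j$, together with
$$C_j(1+1/\nu_i)-(1/\nu_i+1/\nu_j)=(C_j-1)(1/\nu_i-1)\ge0.$$

For the last bound, note that $4M_j-2K_j=(5+f_i)P_j$. This settles the case where user $i$ is type II. If user $i$ is type I, then $a_i\le f_i(1+s_j\pi_j)\le f_iP_j$, so
$$(\kappa_i-2)K_j=\frac{2K_j}{2+f_i}\le\frac{3+7f_i}{2+f_i}\,P_j\le(5+f_i)P_j .$$
This completes the proof. ∎

### Proof of the gap in Theorem 1

Lemma 7 and (9) give
$$\min(\hat B_i,\hat D_i)\ge\frac{\min(A_i,D_i)}4,\qquad \hat A_i\hat P_j\ge\frac{A_iP_j}{2\kappa_i\sigma_j}\ge\frac{A_iP_j}{12},$$
$$\hat E_1\hat E_2\ge\frac{M_1M_2}{16},\qquad \hat A_i\hat P_i\hat E_j\ge\frac{A_iP_iM_j}{16\kappa_i}\ge\frac{A_iP_iK_j}{64}.$$
So for every point $(r_1,r_2)$ of $\mathcal O$, the pair $(r_1/4,r_2/4)$ satisfies (8). If $r_1,r_2\ge4$, it is achievable by Lemma 6.

Otherwise, say $r_2<4$, so that user 2 needs rate zero. It suffices to show that user 1 alone achieves the multiplicative rate $\min(A_1,D_1)/2$.

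- If $s_1\ge f_1$, point-to-point coding achieves $1+s_1\ge D_1/2$.
- If $s_1<f_1$, put $x=\min(1+f_1,\ 1+s_1+a_2)\ge\min(A_1,D_1)/2$. Lemma 5, with all $\pi_i=\nu_i=0$ and $(\tau_1,\tau_2)=(x,1)$, achieves $(x,1)$.

This proves Theorem 1. ∎

## 5. The gap in Theorem 2

The improvement comes from choosing an asymmetric power split for each corner of the outer region.

### Reductions

Take $\nu_i=\pi_i$. Then $\hat D_i=C_i\hat P_i$, $\hat E_i=C_j\hat P_i$ and $\hat G_i=C_1C_2\hat P_i$. Lemma 5 with $\tau_i=\max(1,r_i/\hat P_i)$ shows that a pair $r_1,r_2\ge1$ is achievable if
$$r_i\le\min(\hat B_i,\hat D_i),\qquad r_1r_2\le\hat B_i\hat P_j. \tag{12}$$
This is the scheme of [4] with uncorrelated inputs. Note that
$$\theta\,\frac{1+a_i}{\sigma_j}\le C_i\le\frac{1+a_i}{\sigma_j}\le\hat B_j. \tag{13}$$
By (13), when one $r_i$ equals 1, the product constraints in (12) follow from the single-user constraints. Hence if a positive pair $(x_1,x_2)$ satisfies (12), then $(\max(1,x_1),\max(1,x_2))$ is achievable.

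Fix $\rho$, and write $\alpha=1-\rho^2$ and $D_i^*=D_i^*(\rho)$. The set of rate pairs $R$ with $((R_1-\delta)^+,(R_2-\delta)^+)\in\mathcal C$ is convex and closed downwards, because $\mathcal C$ is. So it suffices to treat the two dominant corners of $\mathcal O_\rho$. By symmetry, we treat the corner at which $R_1$ is maximal. Since $D_1^*\le(1+a_1)P_1\le A_2(\rho)P_1$, this corner has
$$r_1=\min(A_1(\rho),D_1^*),\qquad\text{and hence}\qquad r_2\le P_2\max\big(1,\ A_1(\rho)/D_1^*\big). \tag{14}$$

We will choose powers for which $(r_1/3,r_2/3)$ satisfies (12) when $\theta_1=\theta_2=1$. In (12), only the $C_i$ depend on the feedback. So by (13), the pair $(\theta r_1/3,\theta r_2/3)$ then satisfies (12) in general, which proves the theorem. From now on let $\theta_1=\theta_2=1$.

### The powers

Put
$$u=\max\Big(\frac\alpha2,\frac13\Big),\qquad \pi_1=\frac u{1+(1-u)a_1},\qquad \pi_2=\frac1{\max(1,2a_2)}.$$
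Then
$$\sigma_1\le\frac32,\qquad \sigma_2=\frac{1+a_1}{1+(1-u)a_1}\le\frac1{1-u}=\max\Big(\frac32,\frac2{1+\rho^2}\Big).$$
It follows that $(1+\rho)\sigma_i\le3$ for both $i$. Also $s_1\pi_1=uq_1\sigma_2$ and $s_2\pi_2\ge q_2/2$, so
$$\hat P_1\ge\tfrac29\sigma_2P_1,\qquad \hat P_2\ge P_2/(2\sigma_2).$$
Since $A_i(\rho)\le(1+\rho)(1+s_i+a_j)$, we obtain
$$\hat B_i\ge\frac{A_i(\rho)}{(1+\rho)\sigma_i}\ge\frac{A_i(\rho)}3,\qquad \hat B_1\hat P_2\ge\frac{A_1(\rho)P_2}9,\qquad \hat B_2\hat P_1\ge\frac{A_2(\rho)P_1}9 .$$
Moreover,
$$\hat D_1=1+(1-u)a_1+us_1/\sigma_1\ge1+a_1/2+\alpha s_1/3\ge D_1^*/3.$$
It remains to prove $r_2\le3\hat D_2$.

### The last constraint

If $a_2\le\frac12$, then $3\hat D_2=3+3s_2/\sigma_2\ge D_2^*\ge r_2$.

If $a_2>\frac12$, then
$$3\hat D_2=2(1+a_2)+\mu s_2,\qquad\text{where }\ \mu=\frac{1+a_2}{a_2\sigma_2}.$$
When $\mu\ge\alpha$, this is again at least $D_2^*\ge r_2$.

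Suppose instead that $\mu<\alpha$. Then $\alpha\sigma_2>1$. This forces $\alpha>\frac23$, since otherwise $\sigma_2\le\frac32$. Hence $u=\alpha/2$ and $\rho^2<\frac13$. Put $b=a_2+2+1/a_2\ge4$. Since $\mu<1$,
$$3\hat D_2\ge\mu(1+a_2+s_2)=bP_2/\sigma_2 .$$
As $b\ge\sigma_2$, by (14) it suffices to show $A_1(\rho)/D_1^*\le b/\sigma_2$. From $2\rho\sqrt{s_1a_2}\le1+\rho^2a_2s_1$ we get
$$A_1(\rho)\le2+a_2+(1+a_2/3)s_1\le b\big(1+\tfrac49s_1\big).$$
On the other hand, $\sigma_2=1+a_1\pi_1\le1+\alpha a_1$ and $\alpha/\sigma_2\ge\alpha(1-\alpha/2)\ge\frac49$. Therefore
$$D_1^*=1+\alpha a_1+\alpha s_1\ge\sigma_2\big(1+\tfrac49s_1\big).$$
Dividing these two bounds proves Theorem 2. ∎

## 6. Remarks

**Complex channels.** For complex gains and circularly symmetric noise, use $r_i=2^{R_i}$, squared moduli and Hermitian inner products. The same proofs apply, and all rates and gaps double. Theorem 1 then gives 2 bits for arbitrary feedback noise, the constant proved in [4] for noiseless feedback. For noiseless feedback, Theorem 2 lowers that constant to $\log3<1.585$ bits.

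**Scope.** I do not claim that either constant is optimal. A gap of half a bit per real dimension is known in two special settings: the region without feedback [5], and the symmetric rate of a symmetric channel with noiseless feedback [4]. The arguments here do not reach half a bit for the whole region with feedback.
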